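\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\IR}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\dd}{\,\mathrm{d}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[Theorem]{Remarks}

\begin{document}
\title{A barrier proof of the mean field limit\\ for the Vlasov-Poisson system with cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Lazarovici and Pickl on $N$ particles in three dimensions whose Coulomb or Newton interaction is cut off at distance $N^{-\delta}$, $\delta<1/3$. Outside an event whose probability decays faster than any power of $N$, every particle stays within $N^{-\delta}$ of its mean field trajectory. We prescribe the admissible displacement in advance and replace the kernel by its maximum over such displacements. One exponential moment and two integrations in time then give the theorem.
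\end{abstract}

\section{Introduction}
The Vlasov-Poisson system for a probability density $f_t(x,v)$ on $\IR^3\times\IR^3$ reads
\begin{equation}\label{VP}
\partial_t f+v\cdot\nabla_x f+(k*\rho_t)\cdot\nabla_v f=0,
\end{equation}
where
\[
k(x)=\sigma\frac{x}{|x|^3},\qquad \rho_t(x)=\int f_t(x,v)\dd v .
\]
It models a plasma if $\sigma=1$ and a self-gravitating system if $\sigma=-1$. Lazarovici and Pickl \cite{LP} derived it from Newton's equations with independent initial data and a cut-off slightly wider than the typical distance $N^{-1/3}$ between neighbouring particles. This paper gives a simpler proof of their result, for either sign and on any bounded time interval.

\subsection{Previous results}
For Lipschitz forces the mean field limit is classical; see Braun and Hepp, 1977 \cite{BH} and Dobrushin, 1979 \cite{Dob}. Hauray and Jabin, 2015 \cite{HJ} treated singularities weaker than Coulomb's. Boers and Pickl, 2016 \cite{BP} compared the particles, in the maximum norm, with independent mean field trajectories. Lazarovici and Pickl, 2017 \cite{LP} brought this method to the Coulomb case. They observed that, in a second order equation, a Lipschitz constant of order $\log N$ amplifies errors only by $e^{C\sqrt{\log N}}$; see also \cite{Laz}.

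The method has been extended to particles with noise by Carrillo, Choi and Salem \cite{CCS} and by Huang, Liu and Pickl \cite{HLP}. Griffin-Pickering \cite{GP} adapted it to ions, with exponential bounds on the probability. For more regular data, Gra\ss{} \cite{Grass} and Feistl-Held and Pickl \cite{FP} reach the cut-offs $N^{-7/18+\epsilon}$ and $N^{-5/12+\epsilon}$ by analysing collisions, with coarser bounds on the largest deviation. Recent preprints remove the cut-off: Duerinckx and Jabin \cite{DJ} in two dimensions, and He and Lin \cite{HL1,HL2} in three dimensions for smooth, compactly supported data and short times. These much longer arguments do not give the statement considered here.

The proofs closest to ours are those of \cite{LP} and \cite{HLP}. Both split the error in the force into a sampling error and a stability error. These need separate laws of large numbers, one for the kernel and one for a majorant of its gradient. A Gronwall argument for a weighted distance then combines the two. In \cite{LP} it is carried out on the expectation of a truncated running supremum, and the laws of large numbers come from an expansion of high moments. In \cite{HLP} one finds instead a concentration inequality and a Gronwall lemma under an a priori condition.

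We do not split the error. We fix a deterministic barrier $a(t)$ and bound the force by the largest value it could take while all displacements are at most $a(t)$. This bound involves only the independent trajectories. One exponential moment shows that it is very unlikely to push a particle across the barrier. The proof of the main theorem, in Sections \ref{sec:env}--\ref{sec:proof}, therefore needs no Lipschitz estimate for the $N$-particle force, no distance functional, no Gronwall lemma and no discretization of time.

Several ingredients are borrowed. The coupling, the rate $\sqrt{\log N}$ and the pointwise kernel estimate in the proof of Lemma \ref{lem:env} come from \cite{BP,LP}. First exit times are used in \cite{Grass,FP}, and the exponential moment is computed as in Bernstein's inequality. Dominating a family of functions by an envelope with almost the same mean is the bracketing device of empirical process theory \cite{VW}. Related majorants are used for bounded discontinuous forces in \cite{HS,CCHS}. Our contribution is to tie the width of the envelope to a barrier, so that a single estimate does the work of both sampling and stability.

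\section{The microscopic model}
Fix $0<\delta<\frac13$. For $N\ge3$ put
\[
r=N^{-\delta},\qquad w(x)=\frac1{|x|+r}.
\]
We write $|\cdot|$ for the Euclidean norm and $|\cdot|_\infty$ for the largest modulus of a coordinate. Let $k^N$ be any Lipschitz kernel with $k^N(0)=0$ that equals $k$ for $|x|\ge r$ and satisfies
\begin{equation}\label{kernel}
|k^N|\le A\,w^2,\qquad |\nabla k^N|\le A\,w^3\quad\text{a.e.},
\end{equation}
with $A\ge1$ independent of $N$. The standard choice is $k^N(x)=\sigma x/\max\{|x|,r\}^3$, with $A=16$. All continuous regularizations admitted in \cite[Definition 2.1]{LP} satisfy \eqref{kernel}. Kernels with a jump are discussed in Section \ref{sec:last}.

The particles obey
\begin{equation}\label{Newton}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N k^N(x_i-x_j),\qquad 1\le i\le N.
\end{equation}
Their initial data $Z=(z_1,\dots,z_N)$ have law $\IP=f_0^{\otimes N}$. We denote the solution by $\Psi_t(Z)=(x_i(t),v_i(t))_{i\le N}$ and its empirical measure by $\mu^N_t=\frac1N\sum_i\delta_{(x_i(t),v_i(t))}$.

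\subsection{The regularized equation and its characteristics}
Let $f^N$ solve \eqref{VP} with $k^N$ in place of $k$ and with initial datum $f_0$. Write $\rho^N_t$ for its spatial density and $E^N_t=k^N*\rho^N_t$ for its field. Since $k^N$ is bounded and Lipschitz, $f^N$ exists globally and is unique \cite{Dob}. Moreover, $f^N_t$ is the image of $f_0$ under the volume preserving flow $\varphi^N_t=(X^N_t,V^N_t)$ of
\[
\dot X=V,\qquad \dot V=E^N_t(X).
\]
The mean field partner of particle $i$ is $(\bar x_i(t),\bar v_i(t))=\varphi^N_t(z_i)$, and we set $\Phi_t(Z)=(\bar x_i(t),\bar v_i(t))_{i\le N}$. At each time, $\bar x_1(t),\dots,\bar x_N(t)$ are independent with density $\rho^N_t$.

\section{Existence of solutions}
We say that a probability density $f_0\in L^\infty(\IR^6)$ satisfies (H) if it has a finite velocity moment of some order greater than $6$ and, for all $R,T>0$,
\begin{equation}\label{H}
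\begin{split}
\operatorname{ess\,sup}\bigl\{f_0(x'-tv,v'):\ |x'-x|\le Rt^2,\ |v'-v|<Rt\bigr\}\qquad\\
\in L^\infty\bigl((0,T)\times\IR^3_x;\,L^1(\IR^3_v)\bigr).
\end{split}
\end{equation}
We call this norm $D(R,T)$. These are the hypotheses of \cite{LP}.\footnote{There the condition is printed with $x'+tv$. The minus sign is the one that belongs to forward time, since free motion gives $f_t(x,v)=f_0(x-tv,v)$. The sufficient criteria in \cite{LP} hold for either sign. Theorem \ref{thm:main} uses only the resulting density bound.}

\begin{Theorem}[Lions and Perthame \cite{LiPe}, Loeper \cite{Loeper}]\label{thm:exist}
Under {\rm(H)}, equation \eqref{VP} has a unique global weak solution with datum $f_0$ such that $\sup_{t\le T}\|\rho_t\|_\infty<\infty$ for every $T$. Its field $E_t=k*\rho_t$ is bounded and log-Lipschitz, uniformly for $t\le T$, and $f_t$ is the image of $f_0$ under the characteristic flow $\varphi_t=(X_t,V_t)$.
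\end{Theorem}

The corresponding bound for the regularized equations is obtained in \cite{LP} by appeal to the proof in \cite{LiPe}. In Section \ref{sec:mf} we deduce it from the statement of Theorem \ref{thm:exist}, in the following form. That argument does not involve the particles.

\begin{Proposition}\label{prop:mf}
Assume {\rm(H)} and let $T>0$. Then $\sup_N\sup_{t\le T}\|\rho^N_t\|_\infty<\infty$, and there is a constant $C$ such that
\[
|\varphi^N_t(z)-\varphi_t(z)|\le e^{C\sqrt{\log N}}\,r\qquad\text{for all }N\ge3,\ t\le T,\ z\in\IR^6 .
\]
\end{Proposition}

A density bound enters our estimates through two integrals. Put $\ell(x)=|x|^{-2}w(x)$, so that $w^3\le\ell$.

\begin{Lemma}\label{lem:int}
If $\rho$ is a probability density on $\IR^3$ bounded by $M\ge1$, then
\[
\ell*\rho\le27M\log N,\qquad w^4*\rho\le4\pi M/r .
\]
\end{Lemma}
\begin{proof}
Outside the unit ball we have $\ell\le1$, and the integral of $\ell$ over that ball is $4\pi\log(1+1/r)\le8\pi\log N$. Also, $\int w^4\le4\pi\int_0^\infty(s+r)^{-2}\dd s=4\pi/r$.
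\end{proof}

\section{Statement of the results}
The main result is \cite[Theorem 4.2]{LP}, with an explicit bound on the probability.

\begin{Theorem}[Molecular chaos]\label{thm:main}
Let $0<\delta<\frac13$ and $T>0$. Let $M\ge1$ be such that $\|\rho^N_t\|_\infty\le M$ for all $N$ and all $t\le T$; under {\rm(H)}, such an $M$ exists by Proposition \ref{prop:mf}. Put $C_0=2^{17}A^2M$. Then for all $N\ge N_0:=\exp\bigl[\bigl(\frac{C_0T+1}{1-3\delta}\bigr)^2\bigr]$,
\begin{equation}\label{main}
\IP\Bigl[\sup_{t\le T}|\Psi_t(Z)-\Phi_t(Z)|_\infty\ge N^{-\delta}\Bigr]\le 3C_0TN\exp\bigl(-N^{(1-3\delta)/2}\bigr).
\end{equation}
In particular, for every $\beta>0$ this probability is at most $TC_\beta N^{-\beta}$, where $C_\beta$ depends only on $\beta$, $\delta$ and $C_0$.
\end{Theorem}

The two consequences drawn in \cite{LP} follow as well. Let $W_p$ be the Wasserstein distance of order $p$. From now on, $C$ and $c$ denote positive constants that may depend on $f_0$, $T$, $A$ and the fixed exponents, but not on $N$.

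\begin{Corollary}\label{cor}
Assume {\rm(H)}. The law $F^{N,j}_t$ of the first $j\le N$ particles satisfies
\[
W_1\bigl(F^{N,j}_t,f_t^{\otimes j}\bigr)\le j\,e^{C\sqrt{\log N}}N^{-\delta},\qquad t\le T .
\]
\end{Corollary}
\begin{proof}
Couple $(x_i(t),v_i(t))$ with $\varphi_t(z_i)$. Both accelerations are bounded by $Cr^{-2}$, so the distance between these points is always at most $Cr^{-2}$. By Theorem \ref{thm:main} and Proposition \ref{prop:mf}, it is at most $e^{C\sqrt{\log N}}r$ outside an event of probability at most $Cr^3$. Take expectations and sum over $i\le j$.
\end{proof}

\begin{Theorem}[Particle approximation]\label{thm:emp}
Assume {\rm(H)}. Let $1\le p<\infty$, and suppose that $\int|z|^mf_0(z)\dd z<\infty$ for some $m>2p$. Then for $T>0$ and $\gamma<\min\{\frac16,\frac1{2p},\delta\}$,
\[
\IP\Bigl[\sup_{t\le T}W_p(\mu^N_t,f_t)>N^{-\gamma}\Bigr]\le CN^{1-\frac m{2p}} .
\]
\end{Theorem}

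\begin{Remarks}\mbox{}
\begin{enumerate}
\item Theorem \ref{thm:emp} implies \cite[Theorem 4.4]{LP}, where the threshold is the larger number $N^{-\gamma+1-3\delta}$.
\item The proof of \eqref{main} uses only \eqref{kernel} and the bound $M$. Proposition \ref{prop:mf} uses Theorem \ref{thm:exist}. As in \cite{LP}, Theorem \ref{thm:emp} also uses an estimate of Fournier and Guillin for the initial sample.
\end{enumerate}
\end{Remarks}

\section{An envelope for the force}\label{sec:env}
Let $u$ be one of the six vectors $\pm e_1,\pm e_2,\pm e_3$. For $a>0$ define
\[
h_{a,u}(x)=\sup_{|\xi|_\infty\le2a}u\cdot k^N(x+\xi).
\]
If every particle is within $a$ of its partner, then relative positions differ by at most $2a$. Hence
\begin{equation}\label{dom}
\max_j|x_j-\bar x_j|_\infty\le a\quad\Longrightarrow\quad u\cdot\dot v_i\le\frac1N\sum_{j=1}^Nh_{a,u}(\bar x_i-\bar x_j).
\end{equation}
The sum on the right involves only the independent partners. We need the size, the second moment and the mean of its terms. Put $B=2^{10}A^2M$.

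\begin{Lemma}\label{lem:env}
Let $0<a\le r/8$ and $h=h_{a,u}$, and let $\rho\le M$ be a probability density. Then
\[
|h|\le\frac B{r^2},\qquad h^2*\rho\le\frac Br,\qquad h*\rho\le u\cdot(k^N*\rho)+Ba\log N .
\]
\end{Lemma}
\begin{proof}
If $|\xi|_\infty\le2a$, then $|\xi|\le4a\le r/2$. On the ball of radius $r/2$ around $x$ we have $w\le2w(x)$. Thus \eqref{kernel} gives
\[
|h|\le4Aw^2,\qquad h\le u\cdot k^N+32Aa\,w^3 .
\]
Now use $w\le1/r$ and Lemma \ref{lem:int}.
\end{proof}

\section{Law of large numbers}\label{sec:lln}
The barrier is
\[
a(t)=\frac r{8\lambda}\,e^{\lambda(t-T)},\qquad\lambda=32B\sqrt{\log N}.
\]
On $[0,T]$ it satisfies
\begin{equation}\label{barrier}
a\le\dot a\le r/8,\qquad Ba\log N\le\tfrac12\ddot a .
\end{equation}
We compare the worst relative acceleration allowed by \eqref{dom} with the acceleration of the barrier. Their difference is
\[
G_{i,u}(t)=\frac1N\sum_{j=1}^Nh_{a(t),u}\bigl(\bar x_i(t)-\bar x_j(t)\bigr)-u\cdot E^N_t(\bar x_i(t))-\ddot a(t).
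\]
The next lemma shows that it is rarely positive.

\begin{Lemma}\label{lem:lln}
Let $n=Nr^3e^{-2\lambda T}$ and $\theta=Nr^2e^{-\lambda T}/B$. Then for all $i$, $u$ and $t\le T$,
\[
\IE\,e^{\theta G_{i,u}(t)}\le e^{2-n}.
\]
\end{Lemma}
\begin{proof}
Condition on $\bar x_i(t)=x$. With $h=h_{a(t),u}$, put
\[
Y_j=\frac\theta N\,h(x-\bar x_j(t)),\qquad \bar Y=\frac\theta N\,h*\rho^N_t(x).
\]
Since $\theta\dot a(0)=n/(8B)$, we have $\theta\ddot a(t)\ge\lambda n/(8B)\ge4n$. The third bound of Lemma \ref{lem:env} and \eqref{barrier} therefore give
\[
\theta G_{i,u}(t)\le\sum_{j=1}^N(Y_j-\bar Y)-\tfrac12\theta\ddot a(t)\le\sum_{j=1}^N(Y_j-\bar Y)-2n .
\]
By the first bound, $|Y_j|\le1$ and $|\bar Y|\le1$, so the term $j=i$ is at most $2$. The other $Y_j$ are independent with mean $\bar Y$, and $\IE Y_j^2\le n/N$ by the second bound. As $e^y\le1+y+y^2$ for $|y|\le1$, they satisfy $\IE e^{Y_j}\le e^{\bar Y+n/N}$. Multiplying over $j\ne i$ bounds the conditional expectation of $e^{\theta G_{i,u}(t)}$ by $e^{2+n-2n}$.
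\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Write $G^+=\max\{G,0\}$, and let $\Omega$ be the event that
\[
\int_0^TG^+_{i,u}(t)\dd t\le\dot a(0)\qquad\text{for all $6N$ pairs }(i,u).
\]
Since $\theta G^+\le e^{\theta G}$, Markov's inequality, Fubini's theorem and Lemma \ref{lem:lln} yield
\[
\IP(\Omega^c)\le6N\,\frac{Te^{2-n}}{\theta\dot a(0)}=48e^2BTN\,\frac{e^{-n}}n .
\]
We have $C_0=128B$, so $48e^2B\le3C_0$. For $N\ge N_0$,
\[
2\lambda T=\tfrac12C_0T\sqrt{\log N}\le\tfrac12(1-3\delta)\log N,
\]
and hence $n\ge N^{(1-3\delta)/2}\ge1$. Thus $\IP(\Omega^c)$ is at most the right-hand side of \eqref{main}.

Now let $Z\in\Omega$. Let $\tau$ be the largest time in $[0,T]$ such that $\max_j|x_j-\bar x_j|_\infty\le a$ on $[0,\tau]$. On this interval, \eqref{dom} says that
\[
u\cdot(\dot v_i-\dot{\bar v}_i)\le\ddot a+G_{i,u}\qquad\text{for all }i,u .
\]
A particle and its partner start at the same point of phase space. Integrating twice and using the definition of $\Omega$, we get for $t\le\tau$
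\[
u\cdot(v_i-\bar v_i)(t)\le\dot a(t),\qquad u\cdot(x_i-\bar x_i)(t)\le a(t)-a(0).
\]
Taking the maximum over $i$ and $u$ shows that all displacements are strictly below the barrier at time $\tau$. By continuity, $\tau=T$. Hence, on $\Omega$,
\[
\sup_{t\le T}|\Psi_t(Z)-\Phi_t(Z)|_\infty\le\dot a(T)=r/8<N^{-\delta}.
\]
This proves \eqref{main}.\qed

\section{Control of the mean field dynamics}\label{sec:mf}
It remains to prove Proposition \ref{prop:mf} and Theorem \ref{thm:emp}. We compare the two characteristic flows as in \cite{Loeper} and \cite[Section 9]{LP}. A barrier lets us obtain the density bound along the way.

\begin{proof}[Proof of Proposition \ref{prop:mf}]
\emph{1) A bounded field gives a bounded density.} Suppose that $\|E^N_t\|_\infty\le R$ on $[0,\tau]$, where $\tau\le T$. A characteristic that reaches $(x,v)$ at time $t\le\tau$ starts at a point $(x'-tv,v')$ with $|x'-x|\le Rt^2/2$ and $|v'-v|\le Rt$. For almost every $(x,v)$ this is a Lebesgue point of $f_0$. So \eqref{H} gives $\|\rho^N_t\|_\infty\le D(2R,T)$ for almost every $t\in(0,\tau]$, and for every such $t$ by weak continuity.

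Since $\|E^N_t\|_\infty\le Ar^{-2}$ and $E$ is bounded, both assertions now hold for any finite set of $N$. We may therefore take $N$ large.

\smallskip
\emph{2) Comparison of the kernels.} If $b\ge r$ and $|x-y|\le2b$, then
\begin{equation}\label{two}
|k^N(x)-k(y)|\le40Ab\,\bigl(\ell(x)+\ell(y)\bigr).
\end{equation}
Indeed, if $|y|\ge4b$, the segment from $y$ to $x$ stays at distance at least $|y|/2\ge r$ from the origin. The left side is then at most $32b|y|^{-3}\le40b\,\ell(y)$. If $|y|<4b$, then $|x|+r$ and $|y|+r$ are at most $7b$. In that case $|k^N(x)|\le7Ab\,\ell(x)$ and $|k(y)|\le7b\,\ell(y)$.

\smallskip
\emph{3) The barrier.} Let $R=1+\sup_{t\le T}\|E_t\|_\infty$, and let $M_1\ge1$ bound both $D(2R,T)$ and $\sup_{t\le T}\|\rho_t\|_\infty$. Put
\[
b(t)=re^{\kappa t},\qquad\kappa=\sqrt{2160AM_1\log N},
\]
and take $N$ so large that $\ddot b(T)\le\frac12$. Consider a time $t$ at which $\rho^N_t\le M_1$ and $\sup_z|X^N_t(z)-X_t(z)|\le b(t)$. For $|x-y|\le b(t)$, inequality \eqref{two} and Lemma \ref{lem:int} give
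\begin{equation}\label{fields}
\begin{split}
|E^N_t(x)-E_t(y)|&\le\int\bigl|k^N(x-X^N_t(z))-k(y-X_t(z))\bigr|f_0(z)\dd z\\
&\le40Ab(t)\bigl(\ell*\rho^N_t(x)+\ell*\rho_t(y)\bigr)\le\ddot b(t).
\end{split}
\end{equation}
This applies at $t=0$, so $\|E^N_0\|_\infty\le R-\frac12$. Let $\tau\le T$ be the largest time such that
\begin{equation}\label{boot}
\|E^N_t\|_\infty\le R\quad\text{and}\quad\sup_z|X^N_t(z)-X_t(z)|\le b(t)\qquad\text{on }[0,\tau].
\end{equation}
Both left-hand sides are continuous in $t$. For the first this follows by dominated convergence, since $k^N$ is bounded and Lipschitz. For the second it holds because both fields are bounded.

By step 1, \eqref{fields} is valid on $[0,\tau]$. With $x=y$ it gives $\|E^N_t\|_\infty\le R-\frac12$. With $x=X^N_t(z)$ and $y=X_t(z)$ it gives, after integration,
\[
|V^N_t(z)-V_t(z)|\le\dot b(t),\qquad|X^N_t(z)-X_t(z)|\le b(t)-r .
\]
Both inequalities in \eqref{boot} are thus strict at $\tau$, so $\tau=T$. We conclude that $\rho^N_t\le M_1$ and $|\varphi^N_t-\varphi_t|\le(1+\kappa)e^{\kappa T}r$ on $[0,T]$.
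\end{proof}

For the initial sample we use \cite[Theorem 2]{FG} in dimension six. We merge its three cases into one slightly weaker bound.

\begin{Theorem}[Fournier and Guillin]\label{thm:FG}
Suppose that $\int|z|^mf_0(z)\dd z<\infty$ with $m>2p$, and let $0<\epsilon<m$. Then there are $C,c>0$ such that for all $N$ and $0<\eta\le1$,
\[
\IP\bigl[W_p^p(\mu^N_0,f_0)\ge\eta\bigr]\le CN(N\eta)^{-\frac{m-\epsilon}p}+C\exp\Bigl(-\frac{cN\eta^{\max\{2,6/p\}}}{\log^2(2+1/\eta)}\Bigr).
\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:emp}]
It suffices to treat large $N$. By \eqref{kernel} and Lemma \ref{lem:int}, $E^N_t$ is Lipschitz with constant at most $\lambda^2$. For two of its characteristics, $d=\lambda|X-X'|+|V-V'|$ therefore satisfies $\dot d\le\lambda d$ almost everywhere. So $\varphi^N_t$ is Lipschitz with constant $2\lambda e^{\lambda T}$.

Let $\bar\mu^N_t$ be the image of $\mu^N_0$ under $\varphi^N_t$, which is the empirical measure of the partners. On the event $\Omega$ of Section \ref{sec:proof}, Proposition \ref{prop:mf} gives for all $t\le T$
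\begin{align*}
W_p(\mu^N_t,f_t)&\le W_p(\mu^N_t,\bar\mu^N_t)+W_p(\bar\mu^N_t,f^N_t)+W_p(f^N_t,f_t)\\
&\le r+2\lambda e^{\lambda T}\,W_p(\mu^N_0,f_0)+e^{C\sqrt{\log N}}r .
\end{align*}
Choose $\gamma'$ with $\max\{\gamma,0\}<\gamma'<\min\{\frac16,\frac1{2p},\delta\}$. For large $N$, the last line is at most $N^{-\gamma}$ whenever $W_p(\mu^N_0,f_0)<N^{-\gamma'}$.

Apply Theorem \ref{thm:FG} with $\eta=N^{-p\gamma'}$ and with $\epsilon$ defined by $(1-p\gamma')(m-\epsilon)=m/2$. Its first term equals $CN^{1-m/(2p)}$. Its second term and $\IP(\Omega^c)$ decay faster than every power of $N$.
\end{proof}

\section{Rougher cut-offs, limits of the method}\label{sec:last}
Sections \ref{sec:lln} and \ref{sec:proof} use the kernel bounds only through Lemma \ref{lem:env}, and that lemma survives a jump. Suppose that $k^N$ satisfies \eqref{kernel} on either side of the sphere $|x|=r$, as the sharp cut-off $k\,\mathbf 1_{|x|\ge r}$ does. The pointwise upper bound on $h-u\cdot k^N$ is unchanged outside the shell $\bigl||x|-r\bigr|\le4a$. This shell has volume at most $72\pi r^2a$, and on it $h-u\cdot k^N\le2Ar^{-2}$. So Lemma \ref{lem:env} holds with $2B$ in place of $B$.

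The event $\Omega$ is defined by the mean field trajectories alone. Hence, given a mean field flow with density at most $M$, Theorem \ref{thm:main} holds for such kernels with $2C_0$ in place of $C_0$. It holds simultaneously for all solutions of the integrated form of \eqref{Newton}, whether or not they are unique.

The restriction $\delta<\frac13$ is used only to make $n=Nr^3e^{-2\lambda T}$ large. Up to the factor $e^{-2\lambda T}$, this is the order of the number of particles in a ball of radius $r$. For smaller cut-offs Lemma \ref{lem:lln} gives nothing, and the known results \cite{Grass,FP,HL1,HL2} exploit the short duration of close encounters. We do not know whether envelopes can shorten those proofs as well.

\end{document}
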